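\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand\lra{\longrightarrow}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\Emb{\mathrm{Emb}}
\newcommand\Wh{\mathrm{Wh}}
\newcommand\intr{\mathrm{int}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

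\title{The plus-construction for bundles of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kervaire's theorem on homology spheres for families. For $n\geq 5$, a smooth bundle of homology $n$-spheres over any base is fibrewise homology cobordant to a bundle of homotopy spheres, which is unique up to $h$-cobordism. This follows from a canonical plus-construction for smooth manifold bundles, which also yields an Alexander trick for acyclic manifolds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Homology spheres}
Let $\Sigma$ be a smooth homology sphere of dimension $n\geq 5$. Kervaire \cite{Kervaire} showed that its fundamental group can be killed by surgeries whose total effect on homology is trivial. Thus $\Sigma$ is homology cobordant to a homotopy sphere, and this homotopy sphere is unique. Our first result is the same statement for bundles. Throughout, bundles have compact smooth fibres, structure group a diffeomorphism group, and base a CW complex.

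\begin{MainThm}\label{thm:A}
For $n\geq5$ and any base $B$, the forgetful map
\[
\frac{\{\text{bundles of homotopy $n$-spheres over $B$}\}}{\text{fibrewise $h$-cobordism}}
\lra
\frac{\{\text{bundles of homology $n$-spheres over $B$}\}}{\text{fibrewise homology cobordism}}
\]
is a bijection.
\end{MainThm}

There is no restriction on the dimension of $B$. The proof assigns to each bundle of homology spheres a preferred bundle of homotopy spheres, well defined up to isomorphism.

Galatius and Randal-Williams \cite{GRW} proved that $\mathrm{Homeo}_\partial(\Delta)$ is weakly contractible when $\Delta$ is a compact contractible manifold of dimension at least $6$, and Krannich and Kupers \cite[Theorem 6.18]{KK} extended this to dimension $5$. Consequently a bundle of homology spheres bounds a unique topological bundle of contractible manifolds. That filling is obtained by obstruction theory, and it raises the question whether homology spheres are a source of Euclidean bundles which spheres are not. Theorem \ref{thm:A} answers this. The filling is the union of a smooth bundle of cobordisms with the cone on a bundle of spheres (Corollary \ref{cor:cone}).

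In the smooth category, \cite[Theorem B]{GRW} says that $\Diff_\partial(D^n)\to\Diff_\partial(\Delta)$ is a weak equivalence for $\Delta$ contractible of dimension $n\geq 6$. Our second result extends the ``Alexander trick'' to manifolds which are only acyclic, once their fundamental group has been killed by an ambient manifold.

\begin{MainThm}\label{thm:B}
Let $M$ be a compact connected manifold of dimension $n\geq 6$, and let $N\subset\intr(M)$ be a compact acyclic $n$-dimensional submanifold such that $\pi_1(N)\to\pi_1(M)$ is trivial. Then the map $B\Diff_\partial(N)\to B\Diff_\partial(M)$ factors up to homotopy through the map $B\Diff_\partial(D^n)\to B\Diff_\partial(M)$ induced by an embedded disc.
\end{MainThm}

Nothing is assumed here about the handles of $N$, or about the fundamental group of $M\setminus N$.

\subsection{One-sided $h$-cobordisms}
Both theorems come from one construction, which applies to manifolds of any homotopy type.

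\begin{definition}
Let $M$ be a compact connected manifold and $P\lhd\pi_1(M)$ a normal subgroup. A \emph{one-sided $h$-cobordism on $M$ killing $P$} is a cobordism $W\colon M\leadsto M^+$, equal to the product $\partial M\times[0,1]$ along the boundary, such that $M^+\to W$ is a homotopy equivalence and $\pi_1(M)\to\pi_1(W)$ is onto with kernel $P$.
\end{definition}

By duality the inclusion $M\to W$ is then acyclic, that is, a homology isomorphism for all local coefficients on $W$. So $M^+$ is a manifold model for Quillen's plus-construction of $M$. Such a $W$ can only exist if $P$ is perfect and is the normal closure of a finite set. When $\dim M\geq5$ these conditions are sufficient: Kervaire's construction produces a $W$ having only $2$- and $3$-handles. See \cite[Section 1.2]{GRW} for this, and for the classification of individual one-sided $h$-cobordisms by Whitehead torsion, which is due to Freedman--Quinn, Guilbault--Tinsley and Su--Ye.

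The plus-construction of spaces is functorial, so it can be applied to the fibres of a fibration. Kervaire's construction depends on a choice of handles. In fact \cite[Theorem C]{GRW} implies that the moduli space of its possible outcomes is the $h$-cobordism space $\mathcal H(M^+)$. An attempt to carry it out over a base $B$ therefore meets obstructions in the groups $H^{i+1}(B;\pi_i\mathcal H(M^+))$. In the concordance stable range one might approach these by parametrised torsion \cite{DWW}, but outside that range the coefficient groups are not described by algebraic $K$-theory. We show that the construction can nevertheless always be made.

Call a pair $(M,P)$ \emph{admissible} if $M$ is a compact connected $n$-manifold, $P\lhd\pi_1(M)$ is perfect and is the normal closure of a finite set, and either $n\geq6$, or $n=5$ and $P$ is the normal closure of a finitely generated perfect subgroup. An \emph{$(M,P)$-bundle} is a bundle with fibre $M$ whose monodromy preserves $P$. Its boundary bundle need not be trivial.

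\begin{MainThm}\label{thm:C}
Let $(M,P)$ be admissible. To every $(M,P)$-bundle $E\to B$ there is associated a bundle $W(E)\colon E\leadsto E^+$ of one-sided $h$-cobordisms killing $P$. It is well defined up to isomorphism relative to $E$, and has the following properties.
\begin{enumerate}[(i)]
\item It is compatible with pullback.
\item Let $(M_0,P_0)$ be admissible, and let $E_0$ be an $(M_0,P_0)$-bundle contained with codimension $0$ in the fibrewise interior of $E$. If the image of $P_0$ normally generates $P$, then $W(E)$ is the union of $W(E_0)$ and the product cobordism on the complement of $E_0$.
\item If $P$ is trivial then $W(E)=E\times[0,1]$.
\end{enumerate}
\end{MainThm}

Isomorphisms relative to $E$ are understood to be the identity on $\partial E\times[0,1]$ too. If $\pi_1(M)$ is perfect and $P=\pi_1(M)$, the theorem gives a canonical map $B\Diff(M)\to B\Diff(M^+)$ with $M^+$ simply connected.

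The idea of the proof is that Kervaire's construction is local and idempotent. It can be performed inside a thickened $2$-complex in $M$, and we allow ourselves to perform it inside several disjoint ones at once. The space of such collections is contractible, by the technique of \cite{GRWActa} which also underlies the second proof in \cite{GRW}. Once the construction has been made in one member of a collection, each of the others contributes only an $h$-cobordism. The new point is that these $h$-cobordisms have preferred, coherent trivialisations. We trivialise once, in a fixed model, and transport that trivialisation along a contractible space of embeddings. Section \ref{sec:models} describes the models, Section \ref{sec:proof} contains the proof, and Section \ref{sec:cons} gives some consequences.

\begin{remark}
Our method says nothing about the four-dimensional questions left open in \cite{GRW}, since it uses that $2$-complexes can be made disjoint. Theorem \ref{thm:A} is false for $n=3$ by Rokhlin's theorem, and we do not know whether it holds for $n=4$. Theorem \ref{thm:B} is false for $n=4$, already for contractible $N$ and $M$, by \cite{KMPW}.
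\end{remark}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}, using Theorem \ref{thm:C}}
For Theorem \ref{thm:A} we may assume that $B$ is connected. Let $E\to B$ have fibre a homology $n$-sphere $\Sigma$. The group $\pi_1(\Sigma)$ is finitely generated and perfect, so $(\Sigma,\pi_1(\Sigma))$ is admissible. The fibres of $W(E)$ are homology cobordisms and those of $E^+$ are simply connected. This proves surjectivity.

For injectivity, let $F\to B$ be a bundle of homology cobordisms between two bundles of homotopy spheres, with fibre $V$. As $H_1(V)=0$, the pair $(V,\pi_1(V))$ is admissible. The bundle $F^+$ has the same boundary as $F$, and its fibre $V^+$ is simply connected. Let $S$ be either end of $V$, and let $W$ be the fibre of $W(F)$. The inclusions $S\to V\to W$ and $S\to V^+\to W$ are homotopic along $\partial V\times[0,1]$, so $S\to V^+$ is a homology isomorphism. Hence $F^+$ is a bundle of $h$-cobordisms.

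For Theorem \ref{thm:B}, let $E_0$ be the universal $N$-bundle over $B=B\Diff_\partial(N)$. Put $L=M\setminus\intr(N)$ and $E=E_0\cup(B\times L)$. Regard $E_0$ as an $(N,\pi_1(N))$-bundle and $E$ as an $(M,1)$-bundle. Properties (iii) and (ii) give isomorphisms
\[
E\;\cong\;E^+\;\cong\;E_0^+\cup(B\times L)
\]
relative to $B\times\partial M$. In particular $N^+\cup L\cong M$ relative to $\partial M$. The bundle $E_0^+$ has contractible fibre $N^+$ and trivialised boundary. By \cite[Theorem B]{GRW} its structure group reduces to $\Diff_\partial(D^n)$, for a disc $D^n\subset N^+$. The same is then true of $E$, as required. \qed

\section{Local models}\label{sec:models}

From now on $n\geq5$. The one result about families of embeddings that we need, beyond isotopy extension, is the following.

\begin{proposition}[Galatius--Randal-Williams]\label{prop:extend}
Let $A\subset\intr(A')$ be compact $n$-manifolds, not necessarily connected, each having a handle structure with all handles of index $\leq n-3$. Suppose that the inclusion is acyclic. Let $N$ be an $n$-manifold, and let $e\colon A\to\intr(N)$ be an embedding which kills the kernel of $\pi_1(A)\to\pi_1(A')$ at every basepoint. Then the space of embeddings $A'\to\intr(N)$ extending $e$ is weakly contractible.
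\end{proposition}

For $n\geq6$ this is \cite[Corollary 4.1]{GRW}. For $n=5$ the corresponding statement for the limit of the embedding calculus tower is \cite[Corollary 4.2 (i)]{GRW}, and the tower converges for both $A$ and $A'$ by \cite{GW,GK}.

We will also use two elementary facts. The first is that a pushout of an acyclic cofibration is acyclic, and that its kernel on $\pi_1$ is normally generated by the image of the original kernel. The second is this.

\begin{lemma}\label{lem:onesided}
Let $W\colon M\leadsto M'$ be obtained from a connected $n$-manifold $M$ by attaching $2$- and $3$-handles. If $M\to W$ is acyclic, then $M'\to W$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The dual handles have index $n-1$ and $n-2$, both at least $3$. So $M'\to W$ is an isomorphism on $\pi_1$. Poincar\'e--Lefschetz duality gives $H_*(W,M';\bZ[\pi_1W])=0$.
\end{proof}

Given compact $n$-manifolds $A\subset\intr(A')$, write
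\[
\bA=A\times[\tfrac12,1]\;\subset\;\bA'=A'\times[0,1].
\]
Let $C$ be a cobordism starting at $A$ which is a product along $\partial A$. By choosing collars, identify a neighbourhood of its incoming and vertical boundary with a neighbourhood of $(A\times\{\frac12\})\cup(\partial A\times[\frac12,1])$ in $\bA$. We regard this identification as part of $C$. We can then remove $\bA$ from $\bA'$ and glue in $C$ along an open set, with no further choices. Call the result $\bA'[C]$. It is a cobordism starting at $A'$.

\begin{definition}
A \emph{model} consists of
\begin{enumerate}[(i)]
\item compact connected $n$-manifolds $A\subset\intr(A')$, having handles of index $\leq2$ and $\leq n-3$ respectively, such that the inclusion is acyclic; we write $Q\lhd\pi_1(A)$ for its kernel;
\item a one-sided $h$-cobordism $C$ on $A$ killing $Q$, having only $2$- and $3$-handles;
\item a diffeomorphism $\theta\colon\bA'[C]\to\bA'$ which is the identity near $(A'\times\{0\})\cup(\partial A'\times[0,1])$.
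\end{enumerate}
We also allow the empty model, in which all three manifolds are empty.

A \emph{site} in $(M,P)$ is a model together with an embedding $e\colon A\to\intr(M)$ such that $e_*(Q)$ normally generates $P$. The empty model counts as a site exactly when $P$ is trivial.
\end{definition}

\begin{lemma}\label{lem:complete}
Every pair $A\subset A'$ as in (i) is part of a model.
\end{lemma}
\begin{proof}
The group $Q$ is perfect, being the kernel of an acyclic map. It is the normal closure of a finite set because $\pi_1(A')$ is finitely presented. So Kervaire's construction gives a cobordism $C\colon A\leadsto A^+$ as in (ii).

The inclusion $A'\to\bA'[C]$ is, up to homotopy, the pushout of $A\to C$ along $A\to A'$. It is therefore acyclic. It is also an isomorphism on $\pi_1$, since $Q$ is already trivial in $\pi_1(A')$. So it is a homotopy equivalence, and $\bA'[C]$ is an $h$-cobordism by Lemma \ref{lem:onesided}.

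Let $\tau\in\Wh(\pi_1A')$ be its torsion. Both $\pi_1(A')$ and $\pi_1(A^+)$ are identified with $\pi_1(A)/Q$. Compose $C$ with an $h$-cobordism on $A^+$ of torsion $-\tau$, built from $2$- and $3$-handles. The new $C$ still satisfies (ii), and by the sum and composition formulas $\bA'[C]$ now has torsion zero. Its dimension is $n+1\geq6$, so the $s$-cobordism theorem provides $\theta$.
\end{proof}

\begin{lemma}\label{lem:sites}
Every admissible pair $(M,P)$ has a site.
\end{lemma}
\begin{proof}
Suppose first that $n\geq6$. Let $A\subset\intr(M)$ be the union of the handles of index $\leq2$ in a handle decomposition of $M$. Then $\partial A$ is connected and $\pi_1(\partial A)\cong\pi_1(A)\cong\pi_1(M)$. Since $\dim\partial A\geq5$, there is a one-sided $h$-cobordism on $\partial A$ killing $P$ with only $2$- and $3$-handles. Glue it to $A$ to obtain $A'$. This manifold has handles of index $\leq3\leq n-3$, and $A\to A'$ is acyclic with kernel $P$. Now apply Lemma \ref{lem:complete}.

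If $n=5$ we use an acyclic $2$-complex, a device familiar from \cite{HV}. Let $g_1,\dots,g_r$ generate a perfect subgroup with normal closure $P$, and write $g_i=w_i(g_1,\dots,g_r)$ with each $w_i$ a product of commutators. The $2$-complex of the presentation $\langle x_1,\dots,x_r\mid x_i=w_i\rangle$ is acyclic. It maps to $M$ by $x_i\mapsto g_i$, and by general position we may take this map to be an embedding. Let $A$ be a smooth regular neighbourhood of its image.

The tangent bundle of $A$ is trivial, as $A$ has the homotopy type of a $2$-complex and $w_1$ and $w_2$ vanish. So $A$ immerses in $\bR^5$. By general position the immersion can be made injective on the $2$-complex, and after shrinking $A$ it becomes an embedding. Take $A'$ to be a large disc containing the image, so that $Q=\pi_1(A)$, and apply Lemma \ref{lem:complete}.
\end{proof}

\section{Proof of Theorem \ref{thm:C}: Resolution by sites}\label{sec:proof}

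Fix an admissible pair $(M,P)$, and let $G\leq\Diff(M)$ be the subgroup preserving $P$. Fix also, independently of $M$, a set containing one model from each isomorphism class. Spaces of embeddings and diffeomorphisms have the $C^\infty$ topology. We use without comment that a levelwise weak equivalence of semi-simplicial spaces induces a weak equivalence on geometric realisations \cite[Theorem 2.2]{ERW}.

\begin{definition}
Let $Z_0$ be the space of sites: the disjoint union, over our set of models, of the relevant spaces of embeddings. Let $Z_q\subset(Z_0)^{q+1}$ consist of the tuples $(e_0,\dots,e_q)$ with pairwise disjoint images. Forgetting entries makes $Z_\bullet$ a semi-simplicial space, on which $G$ acts by postcomposition.
\end{definition}

We write $(A_i,A_i',C_i,\theta_i)$ for the model of $e_i$, and $Q_i$ for its kernel.

\begin{lemma}\label{lem:Z}
The space $|Z_\bullet|$ is weakly contractible.
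\end{lemma}
\begin{proof}
For each model choose a Morse function on $A$ with critical points of index $\leq2$, having $\partial A$ as its regular maximal level. The downward gradient flow is a family of embeddings $r_t\colon A\to A$ for $t\geq0$. The \emph{core} $K=\bigcap_t r_t(A)$ is compact, and is a finite union of submanifolds of dimension $\leq2$. It satisfies $r_t(K)=K$, and each of its neighbourhoods contains $r_t(A)$ for $t$ large.

Let $Z'_q\supset Z_q$ be the space of tuples for which only the sets $e_i(K_i)$ are required to be disjoint. Precomposing each $e_i$ with $r_t$ preserves both spaces, and it carries any compact subset of $Z'_q$ into $Z_q$ for $t$ large. So $Z_q\to Z'_q$ is a weak equivalence.

Now $Z'_\bullet$ is a topological flag complex: $Z'_q$ is open in $(Z_0)^{q+1}$, and a tuple lies in it exactly when all its pairs lie in $Z'_1$. By \cite[Theorem 6.2]{GRWActa}, applied with augmentation to a point, such a complex has weakly contractible realisation if it is non-empty and every finite set of vertices has a common neighbour. It is non-empty by Lemma \ref{lem:sites}. Given finitely many sites, take any site and perturb it until its core is transverse to theirs. As $2+2<n$, it is then a common neighbour.
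\end{proof}

\begin{construction}
For $(e_0,\dots,e_q)\in Z_q$ and a non-empty subset $S\subset[q]=\{0,\dots,q\}$, let
\[
W_S\colon M\leadsto M_S
\]
be obtained from $M\times[0,1]$ by replacing the block $(e_i\times\mathrm{id})(\bA_i)$ with $C_i$, for each $i\in S$.

This cobordism has only $2$- and $3$-handles. The inclusion $M\to W_S$ is acyclic, and its kernel on $\pi_1$ is $P$ because $S$ is non-empty. By Lemma \ref{lem:onesided} it is a one-sided $h$-cobordism killing $P$. For $j\notin S$ the block of $e_j$ is untouched, so we still have embeddings
\[
e_j\times\mathrm{id}\colon\bA_j\lra W_S,\qquad e_j\colon A_j\lra M_S.
\]

The manifolds $W_S$ form a bundle over $Z_q$. Indeed, by \cite{Palais} one can choose, continuously, compactly supported diffeomorphisms of $\intr(M)$ carrying a given tuple to each nearby one. These give local trivialisations, in which the embeddings $e_j\times\mathrm{id}$ are constant.
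\end{construction}

To compare the $W_S$ for different $S$, we pass to the barycentric subdivision $Y_\bullet$ of $Z_\bullet$. A point of $Y_p$ is a tuple in some $Z_q$ together with a chain
\[
\emptyset\neq S_0\subsetneq S_1\subsetneq\dots\subsetneq S_p=[q].
\]
The face map $d_i$ deletes $S_i$. For $i=p$ it also restricts the tuple to $S_{p-1}$ and renumbers it. There is a homeomorphism $|Y_\bullet|\cong|Z_\bullet|$.

\begin{definition}
A point of $X_p$ is a point of $Y_p$ together with embeddings
\[
\hat e_j\colon\bA'_j\lra W_{S_0},\qquad j\in S_p\setminus S_0,
\]
such that
\begin{enumerate}[(i)]
\item the $\hat e_j$ have pairwise disjoint images;
\item $\hat e_j$ restricts to $e_j\times\mathrm{id}$ on $\bA_j$;
\item $\hat e_j$ sends $A'_j\times\{1\}$ into $\intr(M_{S_0})$, and the rest of $\bA'_j$ into $\intr(W_{S_0})$.
\end{enumerate}
The local trivialisations above topologise $X_p$ as a fibre bundle over $Y_p$.

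For $0<i<p$, the face map $d_i$ keeps all the $\hat e_j$. The map $d_p$ keeps those with $j\in S_{p-1}$. The map $d_0$ keeps those with $j\notin S_1$ and regards them as embeddings into $W_{S_1}$. This is possible because by (i) and (ii) they avoid the blocks indexed by $S_1\setminus S_0$, and outside those blocks $W_{S_0}$ and $W_{S_1}$ coincide.
\end{definition}

This defines a semi-simplicial space $X_\bullet$ with $X_0=Z_0$. An element $g\in G$ gives a diffeomorphism from the cobordism $W_S$ of the tuple $(e_i)$ to that of $(ge_i)$, equal to $g\times\mathrm{id}$ off the blocks and to the identity on the $C_i$. In this way $G$ acts on $X_\bullet$.

\begin{lemma}\label{lem:X}
Each map $X_p\to Y_p$ is a weak equivalence. Hence $|X_\bullet|$ is weakly contractible.
\end{lemma}
\begin{proof}
We must show that the fibres are weakly contractible. Fix a point of $Y_p$, and let $j$ range over $S_p\setminus S_0$. Write $\Emb^{c}$ for spaces of embeddings which send the top face into $\intr(M_{S_0})$ and everything else into $\intr(W_{S_0})$. There is a commutative square of restriction maps
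\[
\begin{array}{ccc}
\Emb^{c}(\coprod_j\bA'_j,W_{S_0})&\lra&\Emb(\coprod_jA'_j,\intr M_{S_0})\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\Emb^{c}(\coprod_j\bA_j,W_{S_0})&\lra&\Emb(\coprod_jA_j,\intr M_{S_0}).
\end{array}
\]
The vertical maps are Serre fibrations by isotopy extension. The horizontal maps are weak equivalences because spaces of collars are contractible. The fibre of $X_p\to Y_p$ is the fibre of the left-hand map over $\coprod_j(e_j\times\mathrm{id})$. It is therefore weakly equivalent to the space of embeddings $\coprod_jA'_j\to\intr(M_{S_0})$ extending $\coprod_je_j$.

We claim that $e_j\colon A_j\to M_{S_0}$ kills $Q_j$. Inside $W_{S_0}$ this map is homotopic, along $e_j(A_j)\times[0,1]$, to $e_j\colon A_j\to M$. The latter sends $Q_j$ into $P$, which is trivial in $\pi_1(W_{S_0})\cong\pi_1(M_{S_0})$. This proves the claim, and Proposition \ref{prop:extend} now shows that the space of extensions is weakly contractible.
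\end{proof}

The purpose of the embeddings $\hat e_j$ is to carry the trivialisations $\theta_j$ into $W_{S_0}$.

\begin{construction}
Let $x\in X_p$ with $p\geq1$, and let $0<k\leq p$. The cobordism $W_{S_k}$ is obtained from $W_{S_0}$ by replacing $\hat e_j(\bA'_j)$ with $\bA'_j[C_j]$, for each $j\in S_k\setminus S_0$. Define a diffeomorphism
\[
\varphi_k(x)\colon W_{S_k}\lra W_{S_0}
\]
to be $\hat e_j\circ\theta_j$ on each of these pieces and the identity elsewhere. It is smooth by condition (iii) in the definition of a model. It is the identity near $M$ and near $\partial M\times[0,1]$. It depends continuously on $x$, and is compatible with the action of $G$.

For $p\geq2$ we have
\begin{equation}\label{eq:cocycle}
\varphi_2(x)=\varphi_1(x)\circ\varphi_1(d_0x).
\end{equation}
Indeed, $\varphi_1(d_0x)\colon W_{S_2}\to W_{S_1}$ applies $\hat e_j\circ\theta_j$ for $j\in S_2\setminus S_1$, while $\varphi_1(x)$ does so for $j\in S_1\setminus S_0$, and these regions are disjoint.
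\end{construction}

Consider the bundle over $X_p$ whose fibre at $x$ is $W_{S_0}$. Cover $d_0$ by the diffeomorphisms $\varphi_1(x)^{-1}$, and cover all other face maps by the identity of $W_{S_0}$. The semi-simplicial identity $d_0d_1=d_0d_0$ is then \eqref{eq:cocycle}, and the other identities are immediate. We have thus built a $G$-equivariant semi-simplicial bundle of one-sided $h$-cobordisms on $M$ over $X_\bullet$, whose face maps are diffeomorphisms relative to $M$ on fibres. It remains to descend it to $BG$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $|X_\bullet|$ is path connected, all the fibres $W_{S_0}$ are diffeomorphic relative to $M$ to a single cobordism $W$. Let $H$ be the group of diffeomorphisms of $W$ which preserve $M$ and are of the form $g\times\mathrm{id}$ on $\partial M\times[0,1]$. Restriction to $M$ is a homomorphism $\rho\colon H\to G$. If $E$ is classified by $B\to BG$, then a lift of this map to $BH$ determines a bundle of cobordisms on $E$ with fibre $W$. Homotopic lifts give bundles which are isomorphic relative to $E$. So we must produce a preferred homotopy section of $B\rho$.

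Let $\widetilde X_p\to X_p$ be the principal $H$-bundle of identifications $W\to W_{S_0}$ of the same kind. By the preceding paragraphs these form a semi-simplicial space $\widetilde X_\bullet$ with commuting actions of $G$ and $H$. Restricting an identification to $M$ gives maps $\widetilde X_p\to G$. They are compatible with the face maps, because each $\varphi_1(x)$ fixes $M$. They are also equivariant, where $G$ acts on itself on the left and $H$ acts on the right through $\rho$. Taking homotopy orbits gives a map
\begin{equation}\label{eq:section}
|\widetilde X_\bullet|_{h(G\times H)}\lra G_{h(G\times H)}\simeq BH
\end{equation}
over $BG$.

The source of \eqref{eq:section} is weakly equivalent over $BG$ to $|X_\bullet|_{hG}$, since homotopy orbits commute with realisation and $(\widetilde X_p)_{hH}\to X_p$ is a weak equivalence. By Lemma \ref{lem:X}, the projection $|X_\bullet|_{hG}\to BG$ is a weak equivalence too. Thus \eqref{eq:section} is the required section, and it defines $W(E)$. Property (i) holds by construction.

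The classifying map of $E$ has a unique lift to $|X_\bullet|_{hG}$ up to homotopy, so $W(E)$ may be computed from any lift we like. This gives the two remaining properties.

If $P$ is trivial, the empty site is a $G$-fixed point of $X_0$, and its cobordism is $M\times[0,1]$ with the product action. The lift defined by this fixed point gives (iii).

In the situation of (ii), the structure group of $E$ reduces to the subgroup $G_0\leq G$ preserving $M_0$ and $P_0$. Every site in $(M_0,P_0)$ is a site in $(M,P)$. For a collection of such sites, the cobordism $W_S$ formed with $M$ is the one formed with $M_0$, extended by a product. We get a $G_0$-equivariant map
\[
X_\bullet(M_0,P_0)\lra X_\bullet(M,P),
\]
under which the diffeomorphisms $\varphi_k(x)$ are extended by the identity. Choose the lift for $E$ to factor through $|X_\bullet(M_0,P_0)|_{hG_0}$, which is possible by Lemma \ref{lem:X} applied to $(M_0,P_0)$. This one lift computes both $W(E_0)$ and $W(E)$, and exhibits the second as the first extended by a product.
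\end{proof}

\section{Consequences for cobordisms, fillings and diffeomorphism groups}\label{sec:cons}

Theorem \ref{thm:C} supplies the existence statement which, together with the uniqueness theorem of \cite{GRW}, classifies bundles of one-sided $h$-cobordisms. Over a point this is the classification by Whitehead torsion mentioned in the introduction.

\begin{corollary}
Let $(M,P)$ be admissible with $M$ closed, and let $E$ be an $(M,P)$-bundle. Composition with $W(E)$ is a bijection from bundles of $h$-cobordisms on $E^+$ to bundles of one-sided $h$-cobordisms on $E$ killing $P$, both taken up to isomorphism relative to the incoming boundary.
\end{corollary}
\begin{proof}
Let $W$ be the fibre of $W(E)$, and let $W'\colon M\leadsto M'$ be any one-sided $h$-cobordism killing $P$. Since $\dim W\geq6$ and $P$ dies in $W'$, \cite[Theorem C]{GRW} says that the space of embeddings $W\to W'$ relative to $M$ is weakly contractible. We may take these embeddings to avoid $M'$.

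Let $V\colon M^+\leadsto M'$ be the closed complement of such an embedding. The handles of $W$ have codimension at least $3$, so $\pi_1(V)\cong\pi_1(W')$. It follows that both ends of $V$ include by $\pi_1$-isomorphisms. The map $W\to W'$ is a homotopy equivalence, so excision gives $H_*(V,M^+;\bZ[\pi_1V])=0$. Thus $V$ is an $h$-cobordism.

So $W(E)$ embeds fibrewise into any bundle of one-sided $h$-cobordisms on $E$ killing $P$, uniquely up to isotopy. Taking complements gives the inverse bijection.
\end{proof}

Next we identify the contractible fillings discussed in the introduction.

\begin{corollary}\label{cor:cone}
Let $E\to B$ be a smooth bundle of homology $n$-spheres with $n\geq5$. The topological bundle of contractible manifolds which it bounds is the union of $W(E)$ and the fibrewise cone on $E^+$. In particular it is smooth away from one section, and that section has a closed disc bundle as a neighbourhood.
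\end{corollary}
\begin{proof}
The fibre $\Sigma^+$ of $E^+$ is a homotopy sphere, so it is homeomorphic to $S^n$ and its cone is a disc. The fibre of $W(E)$ deformation retracts to $\Sigma^+$, so attaching the cone gives a contractible manifold. This is a filling of $E$, and the filling is unique by \cite[Theorem A]{GRW}.
\end{proof}

The last assertion is a real restriction, since Euclidean bundles need not contain disc bundles \cite{Browder}.

Locality gives splittings of moduli spaces.

\begin{corollary}
Let $M$ be a compact simply connected $n$-manifold with non-empty boundary, let $\Sigma$ be a homology $n$-sphere, and suppose $n\geq5$. The map $B\Diff_\partial(M)\to B\Diff_\partial(M\#\Sigma)$, given by forming the connected sum in a collar, has a left homotopy inverse.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:C} to the universal bundle with fibre $M\#\Sigma$, with $P$ the whole fundamental group. This gives a map $B\Diff_\partial(M\#\Sigma)\to B\Diff_\partial(M\#\Sigma^+)$, where $\Sigma^+$ is a homotopy sphere. Over $B\Diff_\partial(M)$ the punctured $\Sigma$ forms a trivial subbundle. By properties (i) and (ii), the composite is therefore given by connected sum with $\Sigma^+$ in a collar. This is an equivalence, because $\Sigma^+$ has an inverse under connected sum.
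\end{proof}

Finally, when $E$ comes from a group action, $E^+$ need not. Smooth bundles over $B\mathrm{SU}(2)$ which do not come from an action were found by Reinhold \cite{Reinhold}, using tautological classes. In the following example the obstruction is visible in the homology of the total space.

\begin{example}
Let $K$ be a compact, connected, simply connected Lie group of dimension at least $5$. It contains $\mathrm{SU}(2)$, and hence the binary icosahedral group $\Gamma$. The manifold $K/\Gamma$ has perfect fundamental group $\Gamma$. Apply Theorem \ref{thm:C} to the bundle $E=EK/\Gamma\to BK$. We obtain a smooth bundle $E^+\to BK$ whose fibre $N$ is closed and simply connected, with $\dim N=\dim K$ and $H_*(E^+)\cong H_*(B\Gamma)$.

Suppose that $E^+$ were homotopy equivalent to the Borel construction of a continuous action of $K$ on $N$. If a circle $T\leq K$ fixed a point, then $BT\to BK$ would factor through a rationally acyclic space. This is impossible, as $H^4(BK;\bQ)\to H^4(BT;\bQ)$ is non-zero. So all stabilisers are finite, and by invariance of domain the action is transitive. As $N$ is simply connected, the action is then free, and the Borel construction is contractible. This contradicts $H_3(B\Gamma)\cong\bZ/120$.
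\end{example}

\end{document}
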